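\documentclass[reqno, a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title[Trisection genus of knot traces and open books]{Trisection genus of knot traces and open book decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R65, 57K40}
\keywords{4-manifold, knot trace, trisection, open book, Heegaard splitting}

\begin{document}

\begin{abstract}
We prove that, for every knot and all but finitely many framings, the trisection genus of the trace is the minimum of $3p+b$ over the open books of its boundary, where the page has genus $p$ and $b$ boundary components.
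For tunnel number one knots and alternating knots, with any framing, we characterize the traces of trisection genus $3$.
In particular, the $\pm1$- and $\pm2$-traces of the figure-eight knot have trisection genus $3$.
We also give linear bounds in terms of the tunnel number, and show that every positive integer is the trisection genus of a knot trace.
\end{abstract}
\maketitle

\section{Introduction}

The trisection genus $g(X)$ of a smooth $4$-manifold $X$ is the least genus of the central surface of a trisection of $X$, in the sense of Gay and Kirby~\cite{GK}.
Manifolds have been classified by this invariant only for its smallest values.
The closed manifolds with $g(X)\leq2$ were found in \cite{GK} and \cite{MZ}, and genus $3$ remains open despite the progress in \cite{AZ}.

For manifolds with boundary, Takahashi~\cite{Tak} took up the problem for knot traces.
The trace $X_m(K)$ consists of $D^4$ and one $2$-handle attached along a knot $K\subset S^3$ with framing $m\in\ZZ$. Its boundary is the surgered manifold $S^3_m(K)$.
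The main theorem of \cite{Tak} says that $g(X_m(K))\leq 2$ exactly for the traces of the unknot, the $5$-trace of the right-handed trefoil, and the $(-5)$-trace of the left-handed trefoil.
In higher genus, that paper gives a necessary condition for genus $3$, examples of genus $3$ and $4$, and examples of unbounded genus.

All the lower bounds in \cite{Tak} come from the open book that a trisection induces on the boundary.
For a closed $3$-manifold $Y$, put
\[
\omega(Y)=\min\{\,3p+b \mid Y \text{ has an open book with page } \Sigma_{p,b}\,\}.
\]
The computation in the proof of \cite[Theorem~1.10]{Tak} shows that $g(X_m(K))\geq\omega(S^3_m(K))$, and the classification just quoted shows that equality holds when $\omega\leq2$.
Our first result gives equality in every genus and for every knot, apart from finitely many framings.

\begin{theorem}\label{thm:formula}
Let $K$ be any knot in $S^3$. For all but finitely many integers $m$,
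\begin{equation}\label{eq:main}
g(X_m(K))=\omega(S^3_m(K)).
\end{equation}
More precisely, for all but finitely many $m$, the trace $X_m(K)$ has a $(g,k;p,b)$-relative trisection if and only if $S^3_m(K)$ has an open book with page $\Sigma_{p,b}$ and $(g,k)=(3p+b+3j,\,2p+b-1+j)$ for some integer $j\geq0$.
\end{theorem}

In genus $3$ we can treat all framings for two large classes of knots.
As in \cite{Tak}, let $M(0;a_1,a_2,a_3)$ denote surgery on a $0$-framed unknot together with three meridians having integer framings $a_1,a_2,a_3$.
These are the manifolds with $\omega\leq3$.
The ``only if'' part of the next theorem is due to Takahashi. The converse is new.

\begin{theorem}\label{thm:three}
Suppose that $K$ has tunnel number at most one or is alternating, and let $m$ be any integer.
Then $g(X_m(K))\leq3$ if and only if $S^3_m(K)$ is homeomorphic to some $M(0;a_1,a_2,a_3)$.
\end{theorem}

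For torus knots and alternating knots this leads to complete lists.

\begin{theorem}\label{thm:list}
Let $m$ be an integer.
\begin{enumerate}
\item For coprime integers $2\leq r<s$, we have $g(X_m(T_{r,s}))=3$ if and only if one of the following holds:
\begin{itemize}
\item $s=r+1$ and $(r,m)\neq(2,5)$;
\item $r=2$, $s\geq5$ and $m=2s\pm1$;
\item $(r,s,m)=(3,5,14)$.
\end{itemize}
\item If $K$ is a nontrivial alternating knot that is not a torus knot, then $g(X_m(K))=3$ if and only if $K$ is the figure-eight knot $4_1$ and $m\in\{\pm1,\pm2\}$.
\end{enumerate}
\end{theorem}

The first family in (1) is \cite[Theorem~1.4]{Tak}.
Part (2) decides the four cases left open in \cite[Theorem~1.9]{Tak}, and shows that a hyperbolic knot can have a trace of genus $3$.
Combined with the upper bound of \cite[Theorem~1.6]{Tak}, part (1) also shows that all traces of $T_{r,jr+1}$ with $r\geq3$ and $j\geq2$ have genus exactly $4$.

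Next we compare the trisection genus with the tunnel number $t(K)$.

\begin{theorem}\label{thm:tunnel}
Let $K$ be a knot in $S^3$.
\begin{enumerate}
\item We have $g(X_m(K))\leq 4t(K)+5$ for all $m$, and $g(X_m(K))\geq t(K)+1$ for all but finitely many $m$.
\item If $K$ is one-bridge with respect to a genus-$h$ Heegaard surface of $S^3$, then $g(X_m(K))\leq4h+2$ for all $m$.
In particular, every trace of a torus knot or a two-bridge knot has trisection genus at most $6$.
\end{enumerate}
\end{theorem}

Finally, we sharpen the unboundedness theorem \cite[Theorem~1.10]{Tak} to an exact computation.

\begin{theorem}\label{thm:every}
Let $\ell\geq1$ and $r\geq4\ell$, and let $K$ be the connected sum of $\ell$ copies of $T_{r,r+1}$.
Then $g(X_m(K))=\ell+2$ for every $m\neq \ell r(r+1)\pm1$.
\end{theorem}

We have not been able to remove the finite set of exceptions in Theorem~\ref{thm:formula}, and we know no counterexample.
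The following remains open, even when $\omega=3$.

\begin{question}
Does \eqref{eq:main} hold for every knot $K$ and every integer $m$?
\end{question}

Our upper bounds come from one construction, Theorem~\ref{thm:construct}.
If the dual knot of the surgery is one-bridge with respect to the Heegaard surface of an open book with page $\Sigma_{p,b}$, then that open book is induced by a trisection of genus $3p+b$.
The construction is an economical form of the passage from handle decompositions to relative trisections in \cite{GK} and \cite{CGPb}.
The new point is that the genus does not depend on the monodromy or on the number of crossings in a diagram.
Theorem~\ref{thm:formula} then follows from a theorem of Rieck and Sedgwick on Heegaard surfaces of Dehn fillings.

Section~\ref{sect:prelim} recalls the facts about trisections that we need, and Section~\ref{sect:lower} treats lower bounds.
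Section~\ref{sect:determining} contains the construction and its application to particular knots.
The theorems above are proved in Section~\ref{sect:proofs}.

\subsection*{Notation and conventions}
Manifolds are smooth, compact and oriented, and corners are rounded without comment.
The symbol $\cong$ denotes an orientation-preserving diffeomorphism.
The surface $\Sigma_{p,b}$ is connected, with genus $p$ and $b$ boundary components, and $T_{r,s}$ is the positive torus knot.
The \emph{dual knot} $K^*\subset S^3_m(K)$ is the core of the surgery solid torus, framed by the meridian of $K$.
Both $g$ and $\omega$ are insensitive to orientation, so we may replace $(K,m)$ by its mirror image.
We count $S^3$ and $S^1\times S^2$ as lens spaces.

\section{Relative trisections}\label{sect:prelim}

We use balanced relative trisections, as defined in \cite{GK} and \cite{CGPa}.
A $(g,k;p,b)$-relative trisection divides $X$ into three copies of $\natural^k(S^1\times D^3)$.
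Their common intersection is $\Sigma_{g,b}$, and any two meet in a compression body from $\Sigma_{g,b}$ to $\Sigma_{p,b}$.
We need three standard facts.
\begin{itemize}
\item[(T1)] The trisection induces an open book on $\partial X$ with page $\Sigma_{p,b}$ \cite{GK}.
\item[(T2)] We have $k\geq 2p+b-1$ and $\chi(X)=g-3k+3p+2b-1$ \cite[Corollary~2.10]{CO}.
\item[(T3)] An interior stabilization replaces $(g,k)$ by $(g+3,k+1)$ and preserves the open book \cite{GK}.
\end{itemize}

We only construct trisections with $k=2p+b-1$, and we describe their diagrams.
Put $P=\Sigma_{p,b}$ and $\Sigma=\Sigma_{g,b}$.
A \emph{system} is a family $\alpha$ of $g-p$ disjoint simple closed curves on $\Sigma$ with connected complement.
It determines a compression body $H_\alpha$ from $\Sigma$ to $P$, and two systems determine the same compression body exactly when they are related by slides.
Systems $\alpha$ and $\beta$ are \emph{dual} if $|\alpha_i\cap\beta_j|=\delta_{ij}$.
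The pair $(\alpha,\beta)$ is \emph{standard} if it becomes dual after slides.
Equivalently, $H_\alpha\cup_\Sigma H_\beta$ is obtained by stabilizing the splitting of $P\times[0,1]$ along a level surface.
If all three pairs in $(\Sigma;\alpha,\beta,\gamma)$ are standard, this is a $(g,2p+b-1;p,b)$-relative trisection diagram, and it determines a trisected $4$-manifold \cite[Theorem~3]{CGPa}.

The following description of that manifold is well known; see \cite{GK}, \cite{CGPa} and \cite[Section~2.2]{KM}.

\begin{lemma}\label{lem:read}
Let $(\Sigma;\alpha,\beta,\gamma)$ be such a diagram, with $\beta$ and $\gamma$ dual.
Identify $H_\alpha\cup H_\gamma$ with $P\times(\text{a half of }\partial D^2)\subset\partial(P\times D^2)$.
Then the trisected manifold is obtained from $P\times D^2$ by attaching $2$-handles along $\beta$, pushed into $H_\gamma$, with the surface framing.
Its open book is obtained from the trivial open book of $\partial(P\times D^2)$ by the corresponding surgery, which replaces $H_\alpha\cup H_\gamma$ by $H_\alpha\cup H_\beta$.
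\end{lemma}

Indeed, one sector is $P\times D^2$, the second is a collar on $H_\gamma$ with these $2$-handles attached, and the third is a collar on $H_\alpha\cup H_\beta$.

The \emph{Heegaard surface of an open book} with page $\Sigma_{p,b}$ is the union of two pages. It has genus $2p+b-1$.
A knot is \emph{one-bridge} with respect to a Heegaard surface if it can be isotoped to meet each handlebody in one boundary-parallel arc.
A knot that is isotopic into the surface is one-bridge.
This applies to a core of either handlebody and, in the case of an open book, to a curve on a page and to a binding component.

\section{Lower bounds for trisection genus}\label{sect:lower}

The first lemma is the computation from \cite{Tak} mentioned in the introduction.

\begin{lemma}\label{lem:lower}
If $X_m(K)$ has a $(g,k;p,b)$-relative trisection, then $(g,k)=(3p+b+3j,\,2p+b-1+j)$ for some $j\geq0$.
Consequently
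\[
g(X_m(K))\geq\omega(S^3_m(K))\geq \operatorname{rank}\pi_1(S^3_m(K))+1.
\]
\end{lemma}

\begin{proof}
By (T2) we can write $k=2p+b-1+j$ with $j\geq0$, and $\chi(X_m(K))=2$ gives $g=3p+b+3j$.
The first inequality follows from (T1).
The second holds because the Heegaard surface of an open book has genus $2p+b-1\leq 3p+b-1$.
\end{proof}

We recall some facts about $Y=M(0;a_1,a_2,a_3)$; see \cite{Ari} and \cite[Section~3]{Tak}.
These manifolds are exactly those with an open book whose page is $\Sigma_{0,3}$, the monodromy being a product of powers of the three boundary twists.
They include the manifolds with disk or annulus pages, so they are exactly the manifolds with $\omega\leq3$.
There are three cases.
\begin{itemize}
\item If some $a_i=\pm1$, two blow-downs show that $Y$ is an integral surgery on the Hopf link. All such surgeries occur, and they are lens spaces.
\item If some $a_i=0$, then $Y$ is a connected sum of two lens spaces of the form $L(a,1)$ with $a\in\ZZ$.
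\item If all $|a_i|\geq2$, then $Y$ is Seifert fibered over $S^2$ with three singular fibers, of multiplicities $|a_i|$ and Seifert invariants $\pm1/|a_i|$. The singular fibers form the binding, and each page is a section over their complement.
\end{itemize}
A fibration over $S^2$ with three singular fibers is determined up to isomorphism by its total space \cite{Orl}. We will use this without further mention.

\begin{lemma}\label{lem:orders}
Let $Y$ be Seifert fibered over $S^2$ with three singular fibers. Suppose that the multiplicities and $|H_1(Y)|$ are
\begin{equation}\label{eq:types}
(2,3,c;\,1),\ c\geq7, \qquad (2,4,c;\,2),\ c\geq5, \qquad\text{or}\qquad (3,3,c;\,3),\ c\geq4 .
\end{equation}
If $Y$ is homeomorphic to some $M(0;a_1,a_2,a_3)$, then $Y$ is $\pm M(0;-2,3,7)$ or $\pm M(0;-2,4,5)$.
\end{lemma}

\begin{proof}
The $|a_i|$ are the multiplicities, and $|H_1(Y)|=|a_1a_2+a_2a_3+a_3a_1|$.
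In the first case this number is $|5c\pm6|$ or $|c\pm6|$. It equals $1$ only for $(a_1,a_2,a_3)=\pm(-2,3,7)$.
In the second case it is $|6c\pm8|$ or $|2c\pm8|$. It equals $2$ only for $\pm(-2,4,5)$.
In the third case it is $9$ or $|6c\pm9|$, and never equals $3$.
\end{proof}

For Theorem~\ref{thm:every} we bound the rank by the usual device of counting cells in a finite cover.

\begin{proposition}\label{prop:rank}
For $K$ and $m$ as in Theorem~\ref{thm:every}, the group $\pi_1(S^3_m(K))$ has rank at least $\ell+1$.
\end{proposition}

\begin{proof}
The $i$th summand has group $\langle u_i,v_i\mid u_i^r=v_i^{r+1}\rangle$, with meridian $u_iv_i^{-1}$ and longitude $u_i^r(u_iv_i^{-1})^{-r(r+1)}$.
In the group of $K$ the meridians are identified to one element $\mu$, and the longitude is the product of the $\ell$ longitudes.
If we kill every $u_i^r$, the surgery relation becomes $\mu^d=1$, where $d=m-\ell r(r+1)$.
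Since $d\neq\pm1$, it has a divisor $e\geq2$. Thus $\pi_1(S^3_m(K))$ surjects onto
\[
G=\langle\, \mu,v_1,\dots,v_\ell \mid \mu^e,\ v_i^{r+1},\ (\mu v_i)^r \ \ (1\leq i\leq\ell)\,\rangle .
\]

Identifying all the $v_i$ maps $G$ onto the $(e,r+1,r)$ triangle group, which is residually finite.
Hence $G$ has a finite quotient in which $\mu$, $v_i$ and $\mu v_i$ have orders exactly $e$, $r+1$ and $r$.
Let $N$ be the kernel and $q$ its index.
The corresponding cover of the presentation complex has $q$ vertices and $(\ell+1)q$ edges.
The $q$ lifts of a relator $w^f$ are attached along only $q/f$ different loops. Therefore
\[
b_1(N)\geq \ell q+1-q\Bigl(\frac1e+\frac{\ell}{r+1}+\frac{\ell}{r}\Bigr)>(\ell-1)q+1,
\]
because $e\geq2$ and $r\geq4\ell$.
If $G$ were generated by $\ell$ elements, Schreier's formula would give $b_1(N)\leq(\ell-1)q+1$.
\end{proof}

\section{Determining the trisection genus of knot traces}\label{sect:determining}

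\subsection{One-bridge dual knots}

The following construction underlies all our upper bounds.

\begin{theorem}\label{thm:construct}
Fix an open book of $S^3_m(K)$ with page $\Sigma_{p,b}$, and suppose that $K^*$ is one-bridge with respect to its Heegaard surface.
Then $X_m(K)$ has a $(3p+b,\,2p+b-1;\,p,b)$-relative trisection inducing this open book.
\end{theorem}

\begin{proof}
Put $Y=S^3_m(K)$, $P=\Sigma_{p,b}$ and $n=2p+b-1$, and let $\phi$ be the monodromy.

\smallskip\noindent\emph{Step 1: the position of $K^*$.}
Write $Y=M\cup A$, where $A$ is a regular neighborhood of a page and $M=P\times[0,1]$.
Choose disjoint arcs $c_1,\dots,c_n$ that cut $P$ into a disk.
They sweep out a complete system of meridian disks $E_1,\dots,E_n$ of the handlebody $A$, with
\[
\partial E_i=(c_i\times\{0\})\cup(\partial c_i\times[0,1])\cup(\phi(c_i)\times\{1\})\subset\partial M .
\]
Let $P'$ be the complement in $P$ of a thin open collar on which $\phi$ is the identity.
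Put $c_i'=c_i\cap P'$ and $M'=P'\times[\frac13,\frac23]$.
Then $\overline{M\setminus M'}$ is a collar of $\partial M$, so $\partial M'$ is isotopic to the Heegaard surface of the open book.
Extend $E_i$ through this collar to a meridian disk $E_i'$ of the handlebody $A'=\overline{Y\setminus M'}$, and put $\gamma_i=\partial E'_i$.
The curve $\gamma_i$ meets $P'\times\{\frac13\}$ in $c_i'\times\{\frac13\}$.

Put $K^*$ in one-bridge position with respect to $\partial M'$, and push its arc in $A'$ onto $\partial M'$.
An isotopy of $Y$ preserving $M'$ shrinks this arc and moves it anywhere in $\partial M'$.
So we may assume that $K^*=\sigma\cup\kappa$, where $\sigma\subset P'\times\{\frac23\}$ is a short arc missing the $\gamma_i$, and $\kappa$ is a boundary-parallel arc in $M'$.
The complement $H$ of a thin tube $N(\kappa)$ in $M'$ is a handlebody of genus $n+1$.

\smallskip\noindent\emph{Step 2: the diagram.}
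Let $R_i$ be a thin band around $c_i'$ in $P'$, and let $D$ be the disk $\overline{P'\setminus\bigcup_i R_i}$.
Define
\[
H_\alpha=(P\times[0,\tfrac16])\cup(D\times[\tfrac16,\tfrac13])\cup H,\qquad
H_\beta=\overline{M\setminus H_\alpha},\qquad \Sigma=H_\alpha\cap H_\beta .
\]
Thus $H_\alpha$ is a boundary connected sum of $P\times[0,\frac16]$ and $H$.
The surface $\Sigma=P\,\#\,\partial H$ has $b$ boundary components and genus $p+n+1=3p+b$.
Let $\alpha$ be a complete system of meridians of $H$ missing $D\times\{\frac13\}$.

The complement $H_\beta$ is the union of
\[
(P\times[\tfrac23,1])\cup(\overline{P\setminus P'}\times[\tfrac16,\tfrac23])\cong P\times[0,1]
\]
and $n+1$ one-handles, namely $N(\kappa)$ and the $R_i\times[\frac16,\frac13]$.
So it is a compression body.
Let $\beta_0$ be the belt circle of $N(\kappa)$, and let $\beta_i$ be that of $R_i\times[\frac16,\frac13]$.

The curves $\gamma_1,\dots,\gamma_n$ already lie on $\Sigma$.
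Let $\gamma_0\subset\Sigma$ run once over $N(\kappa)$ and return along $\sigma$.
It is isotopic to $K^*$.
After twisting it about $\beta_0$, we may assume that its surface framing is the framing of $K^*$.
Put $\beta=\{\beta_0,\dots,\beta_n\}$ and $\gamma=\{\gamma_0,\dots,\gamma_n\}$.

\smallskip\noindent\emph{Step 3: the three pairs are standard.}
The systems $\beta$ and $\gamma$ are dual by construction.

For $(\alpha,\beta)$, first consider the splitting of $M$ obtained without drilling out $N(\kappa)$.
Its lower compression body $H_\alpha\cup N(\kappa)$ has the complete system of disks $c_i'\times[\frac13,\frac23]$, whose boundaries are dual to $\beta_1,\dots,\beta_n$.
So that splitting is standard.
The arc $\kappa$ is parallel in $M'$ to an arc of $\partial M'$, which we can isotope off the disk $D\times\{\frac13\}$.
Hence $\kappa$ is parallel into the splitting surface, and drilling it out is a stabilization.
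Thus $(\alpha,\beta)$ is standard.

Both $\alpha$ and $\gamma$ lie in the summand $\partial H$ of $\Sigma$.
The handlebody $\overline{Y\setminus H}=A'\cup N(\kappa)$ has meridians $\beta_0,\gamma_1,\dots,\gamma_n$.
Replacing $\beta_0$ by $\gamma_0$ performs the framed surgery on $K^*$.
So $(\partial H;\alpha,\gamma)$ is a Heegaard diagram of $S^3$.
It follows that $H_\alpha\cup H_\gamma$ is the connected sum of the level splitting of $P\times[0,1]$ and a splitting of $S^3$.
By Waldhausen's theorem \cite{Wal}, the pair $(\alpha,\gamma)$ is standard.

Therefore $(\Sigma;\alpha,\beta,\gamma)$ is a $(3p+b,n;p,b)$-relative trisection diagram. Let $X$ be the manifold it determines.

\smallskip\noindent\emph{Step 4: $X$ is the trace.}
Let $L=L_0\cup\dots\cup L_n$ be $\gamma$ pushed slightly into $H_\beta$, with the surface framing.
For $i\geq1$ we push along $E_i'$.
Since $\beta$ and $\gamma$ are dual, surgery on $L$ turns $H_\beta$ into $H_\gamma$.
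The dual framed link is $\beta$ pushed into $H_\gamma$, with the surface framing.
Thus surgery on $L$ turns $Y$ into $V\cup A$, where $V=H_\alpha\cup H_\gamma\cong P\times[0,1]$.

For $i\geq1$, the curves $\partial E_i$ and $L_i$ cobound an annulus in $E_i'$.
This annulus misses the other components of $L$ and induces the framing of $L_i$.
Hence $\partial E_i$ bounds a disk in $V$ as well as in $A$, and $V\cup A$ is the double of the handlebody $V$.
So is $\partial(P\times D^2)$.
The identity of $V$ therefore extends to a diffeomorphism between them, which carries $A$ to the other half of the trivial open book.

Now Lemma~\ref{lem:read} shows that $\partial X=M\cup A=Y$, with the given open book.
Reading that lemma from the boundary inwards, we find that $X$ is obtained from $Y\times[0,1]$ by attaching $2$-handles along $L$ and then gluing in $P\times D^2\cong\natural^n(S^1\times D^3)$.

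The handle along $L_0=K^*$ gives the cobordism $\overline{X_m(K)\setminus D^4}$ from $Y$ to $S^3$.
The other $L_i$ bound disjoint subdisks of the $E_i'$, which miss $L_0$ and induce the framings.
So they form a $0$-framed unlink in this $S^3$.
By Laudenbach and Po\'enaru \cite{LP}, the result does not depend on how $\natural^n(S^1\times D^3)$ is glued in.
We may therefore assume that its $3$-handles cancel these $n$ two-handles, leaving $D^4$.
Hence $X$ is diffeomorphic to $X_m(K)$.
\end{proof}

\subsection{Open books from Heegaard splittings}

To apply Theorem~\ref{thm:construct} for all framings, we need small open books adapted to $K^*$.
We obtain them by the classical method of surgery on a closed braid (compare \cite[Chapter~10]{Rol}).

\begin{definition}
A \emph{section} of an open book is a knot in the complement of the binding that meets each page transversely in one point.
\end{definition}

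\begin{lemma}\label{lem:section}
Consider an open book with page $P=\Sigma_{p,b}$.
\begin{enumerate}
\item Any integral surgery on a section has an open book with page $\Sigma_{p,b+1}$. It agrees with the old one away from the section, and the dual knot is a binding component.
\item Let $\sigma,\sigma'$ be embedded arcs in the interior of $P$ with the same endpoints $z,w$; they may cross each other. Let $\eta$ be an arc from $z$ to $\partial P$ that meets $\sigma\cup\sigma'$ only at $z$. For nearby levels $t<t'$, the knot
\[
(\sigma\times\{t\})\cup(\sigma'\times\{t'\})\cup(\{z,w\}\times[t,t'])
\]
is isotopic to a section. The isotopy is supported near $(\sigma\cup\sigma'\cup\eta)\times[t,t']$ and a small meridian disk of the binding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pages meet the boundary of a neighborhood of the section in meridians.
After an integral surgery these are longitudes of the new solid torus.

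(2) Drag $z$ along $\eta$ until it is near the binding.
Then $\{z\}\times[t,t']$ is an arc of a meridian circle of the binding.
Push it across the meridian disk to the complementary arc.
The angular coordinate is now weakly monotone of degree one along the knot, and tilting the two horizontal arcs makes it strictly monotone.
\end{proof}

\begin{proposition}\label{prop:book}
Let $S$ be a genus-$h$ Heegaard surface of a closed $3$-manifold $Y$, and let $S_0$ be the complement of an open disk in $S$.
Then $Y$ has an open book with page $\Sigma_{h,h+1}$, one of whose pages is the union of $S_0$ and a connected planar surface containing the binding.
\end{proposition}

\begin{proof}
Choose complete systems of meridians $\delta,\delta'\subset S_0$ for the two handlebodies.
There is a diffeomorphism $\psi$ of $S_0$, fixing a neighborhood of the boundary, with $\psi(\delta)=\delta'$.
In the open book with page $S_0$ and monodromy $\psi$, do surgery on $\delta\times\{\frac12\}$ with the page framing.
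This compresses the page $S_0\times\{\frac12\}$ to a disk $\Delta$.
The closed surface $(S_0\times\{0\})\cup\Delta$ then bounds a handlebody on each side, with meridians $\delta$ and $\psi(\delta)$ respectively.
So the surgered manifold can be identified with $Y$ in such a way that $S_0\times\{0\}$ becomes $S_0$.

Since $S_0\setminus\delta$ is connected, we can join the $h$ curves of $\delta$ to $\partial S_0$ by disjoint arcs that otherwise miss $\delta$.
By Lemma~\ref{lem:section}(2), the link $\delta\times\{\frac12\}$ is isotopic to a union of $h$ disjoint sections.
The support of the isotopy meets $S_0\times\{0\}$ only in a collar of its boundary.
Applying Lemma~\ref{lem:section}(1) to each section gives an open book of $Y$, with a page obtained from $S_0\times\{0\}$ by removing $h$ disks from this collar.
The complement of the collar is isotopic to $S_0$, which proves the proposition.
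\end{proof}

\subsection{Twist knots and the figure-eight knot}

A genus-$2$ Heegaard surface of a Seifert fibered space over $S^2$ with three singular fibers is \emph{vertical} if it bounds a regular neighborhood of two singular fibers and an arc joining them.
The arc is required to project to an embedded arc in the base that misses the third cone point.
Up to isotopy, the surface depends only on the chosen pair of fibers.

\begin{lemma}\label{lem:vertical}
If all $|a_i|\geq2$, then every vertical Heegaard surface of $M(0;a_1,a_2,a_3)$ is isotopic to the Heegaard surface of its open book with page $\Sigma_{0,3}$.
\end{lemma}

\begin{proof}
A page is a regular neighborhood of any two of its boundary components and an arc joining them.
These components are singular fibers, and the arc projects to an embedded arc.
So a regular neighborhood of the page is the required handlebody, for each of the three pairs.
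\end{proof}

Let $W_1\cup W_2$ be the Whitehead link.
Surgery on $W_2$ with slope $1/j$ turns $W_1$ into a twist knot $J_j$, without changing its framing.
We choose the chirality so that $J_1=T_{2,3}$ and $J_{-1}=4_1$.
Every twist knot is some $J_j$ or its mirror image.
Let $V_m$ be the exterior of $W_2$ after $m$-surgery on $W_1$.
For $m=1,2,3$, the manifold $V_m$ is Seifert fibered over the disk with two singular fibers.
Their multiplicities are $(2,3)$, $(2,4)$, $(3,3)$, and the regular fiber has slope $6$, $4$, $3$, respectively (see \cite{BW}, \cite{MP}).
Hence, for $j\neq0$, the manifolds $S^3_1(J_j)$, $S^3_2(J_j)$, $S^3_3(J_j)$ are Seifert fibered with multiplicities
\begin{equation}\label{eq:twist}
(2,3,|6j-1|),\qquad (2,4,|4j-1|),\qquad (3,3,|3j-1|).
\end{equation}
Up to orientation, $S^3_1(4_1)$ is $M(0;-2,3,7)$ and $S^3_2(4_1)$ is $M(0;-2,4,5)$ \cite[Remark~4.9]{Tak}.

\begin{proposition}\label{prop:eight}
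If $m\in\{\pm1,\pm2\}$, then $g(X_m(4_1))\leq3$.
\end{proposition}

\begin{proof}
Since $4_1$ is amphichiral, we may assume that $m\in\{1,2\}$.
The Whitehead link is a two-bridge link, so it has an unknotting tunnel joining its components.
This gives a genus-$2$ Heegaard surface $S$ of $S^3_m(4_1)$, for which the knots dual to $W_1$ and $W_2$ are disjoint cores of one handlebody.
The first of these knots is $K^*$.
Deleting the second shows that $S$ is a Heegaard surface of $V_m$.

By Schultens \cite{Sch}, a genus-$2$ Heegaard surface of $V_m$ is vertical.
This means that it is isotopic to one of the three genus-$2$ Heegaard surfaces of the manifold $\Sigma_{0,3}\times S^1$ obtained by drilling out the singular fibers (see also \cite[Section~3.2]{MS}).
Hence $S$ is vertical in $S^3_m(4_1)$.
By Lemma~\ref{lem:vertical}, it is the Heegaard surface of an open book with page $\Sigma_{0,3}$.
Since $K^*$ is a core, Theorem~\ref{thm:construct} applies.
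\end{proof}

We also need to know that essentially no other knots give these two boundaries.

\begin{lemma}\label{lem:char}
If $S^3_m(K)$ is $\pm M(0;-2,3,7)$ or $\pm M(0;-2,4,5)$, then $K$ is a trefoil, or $K=4_1$ and $m\in\{\pm1,\pm2\}$.
\end{lemma}

\begin{proof}
Ozsv\'ath and Szab\'o \cite{OS} proved that if $J$ is a trefoil or the figure-eight knot and $S^3_m(K)\cong S^3_m(J)$, then $K=J$.

In the first case $m=\pm1$, and by mirroring we may assume that $S^3_m(K)\cong S^3_1(4_1)$.
The symmetry of the Whitehead link gives $S^3_1(4_1)\cong S^3_{-1}(T_{2,3})$, so the quoted theorem applies for either sign of $m$.

In the second case $m=\pm2$, and we may assume that $S^3_m(K)\cong S^3_2(4_1)$.
The two spin structures on $S^3_2(4_1)$ have Rokhlin invariants $1$ and $-1+8\operatorname{Arf}(4_1)=7$ modulo $16$ (see \cite[Section~5.7]{GS}).
But $S^3_{-2}(K)$ bounds the spin manifold $X_{-2}(K)$, which has signature $-1$.
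Hence $m=2$, and the quoted theorem applies again.
\end{proof}

\subsection{Torus knots}

\begin{lemma}\label{lem:torus}
Let $r\geq2$ and $s\geq r+2$ be coprime.
Then $S^3_m(T_{r,s})$ is homeomorphic to some $M(0;a_1,a_2,a_3)$ if and only if either $r=2$ and $m=2s\pm1$, or $(r,s,m)=(3,5,14)$.
\end{lemma}

\begin{proof}
We use Moser's description of these surgeries \cite{Mos}. Note that $r\not\equiv\pm1\pmod s$.
If $|m-rs|\geq2$, the manifold has three singular fibers.
One has Seifert invariant $x/s$ with $xr\equiv\pm1\pmod s$, so $x\not\equiv\pm1\pmod s$.
If $m=rs$, the manifold is reducible and has a summand $\pm L(s,r)$, which is not $\pm L(s,1)$.
In both cases it is not of the required form.

It remains to consider $m=rs+\epsilon$ with $\epsilon=\pm1$, where the manifold is $\pm L(m,r^2)$.
We must decide when this is an integral surgery on the Hopf link.
The surgery with framings $a,a'$ is $\pm L(|aa'-1|,a)$.
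By the classification of lens spaces, the condition is that some integer $a\equiv r^2\pmod m$ divides $m-1$ or $m+1$, that is, $rs$ or $rs+2\epsilon$.
Since $1<r^2\leq m-3$, the only candidates are $a=r^2$ and $a=r^2-m$.

The number $r^2$ does not divide $rs$, and it divides $rs+2\epsilon$ exactly when $r=2$.
So assume that $r\geq3$. Put $u=s-r\geq2$ and $d=m-r^2=ru+\epsilon$.

Suppose that $d$ divides $rs$. Since $d$ is coprime to $r$, it divides $s=r+u$.
Thus $(r-1)(u-1)\leq1-\epsilon$, which forces $(r,u,\epsilon)=(3,2,-1)$.
This is the case $(r,s,m)=(3,5,14)$, and here $d=5$ does divide $rs$.

Suppose that $d$ divides $rs+2\epsilon=d+r^2+\epsilon$. Write $r^2+\epsilon=df$.
Then $f\equiv1\pmod r$ and $0<f\leq(r^2+1)/(2r-1)<r+1$.
So $f=1$ and $u=r$, contradicting the coprimality of $r$ and $s$.
\end{proof}

\subsection{Connected sums of torus knots}

\begin{proposition}\label{prop:sum}
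If $K$ is the connected sum of $\ell$ copies of $T_{r,r+1}$, then $g(X_m(K))\leq\ell+2$ for all $m$.
\end{proposition}

\begin{proof}
The function $\theta=\arg z_1-\arg z_2$ defines an open book of $S^3\subset\CC^2$ with annular pages.
The knot $T_{r,r+1}$, parametrized by $(e^{i(r+1)t},e^{irt})/\sqrt2$, is a section of it.

Suppose that $K_1$ and $K_2$ are sections of open books of $S^3$ with pages $P_1$ and $P_2$.
Since pages are connected, we can isotope $K_1$ through sections so that it follows a small meridian circle of the binding for $\theta\in[\pi,2\pi]$.
Do the same to $K_2$ for $\theta\in[0,\pi]$.
In each $3$-sphere, remove a small ball around a point of the binding that meets the knot in just this unknotted arc.
Glue the complements by a map preserving $\theta$.
This exhibits $K_1\#K_2$ as a section of an open book with page $P_1\natural P_2$.

By induction, $K$ is a section of an open book with page $\Sigma_{0,\ell+1}$.
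By Lemma~\ref{lem:section}(1), $K^*$ is a binding component of an open book of $S^3_m(K)$ with page $\Sigma_{0,\ell+2}$.
Now apply Theorem~\ref{thm:construct}.
\end{proof}

\section{Proof of main results}\label{sect:proofs}

We use two further results on Heegaard splittings.

\begin{theorem}[Rieck--Sedgwick \cite{RS}; see also {\cite[Theorem~5.8]{MS}}]\label{thm:RS}
Let $E$ be a compact, orientable, irreducible $3$-manifold whose boundary is one incompressible torus.
For all but finitely many slopes, the core of the filling solid torus is isotopic into every Heegaard surface of the Dehn filling of $E$.
\end{theorem}

\begin{theorem}[Boileau--Collins--Zieschang \cite{BCZ}]\label{thm:BCZ}
Let $Y$ be Seifert fibered over $S^2$ with three singular fibers.
If $Y$ has a genus-$2$ Heegaard surface that is not isotopic to a vertical one, then its multiplicities and $|H_1(Y)|$ are as in \eqref{eq:types}.
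\end{theorem}

The exceptional manifolds are those denoted by $V(2,3,a)$ and $W(2,4,b)$ in \cite{BCZ}. We have recorded only their multiplicities and the orders of their homology.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For all but finitely many $m$, the knot $K^*$ is isotopic into every Heegaard surface of $S^3_m(K)$.
For nontrivial $K$, this is Theorem~\ref{thm:RS}.
For the unknot and $|m|\geq2$, it holds because $K^*$ lies on a Heegaard torus, and every Heegaard surface is obtained from that torus by stabilization \cite{BO}.

Fix such an $m$.
By Theorem~\ref{thm:construct}, every open book with page $\Sigma_{p,b}$ is induced by a trisection with $(g,k)=(3p+b,2p+b-1)$.
By (T3), the parameters with $j>0$ are realized as well.
By (T1) and Lemma~\ref{lem:lower}, no other parameters occur.
Minimizing $g$ gives \eqref{eq:main}.
\end{proof}

Theorem~\ref{thm:three} will follow from a slightly more general statement.

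\begin{proposition}\label{prop:three}
Suppose that $Y=S^3_m(K)$ is homeomorphic to some $M(0;a_1,a_2,a_3)$, and that $K^*$ is one-bridge with respect to some genus-$2$ Heegaard surface $S$ of $Y$.
Then $g(X_m(K))\leq3$.
\end{proposition}

\begin{proof}
If $S$ is the Heegaard surface of an open book with page $\Sigma_{0,3}$, we are done by Theorem~\ref{thm:construct}.
We consider the three cases listed in Section~\ref{sect:lower}.

If $Y$ is a lens space, its genus-$2$ Heegaard surface is unique up to isotopy \cite{Wal}, \cite{BO}. So $S$ has the required form.

If $Y$ is a connected sum of two nontrivial lens spaces $L(a,1)$, then Haken's lemma \cite{Hak} shows that $S$ is a connected sum of Heegaard tori of the summands.
By uniqueness of Heegaard tori, each of them is the Heegaard surface of an open book with annular pages.
The flow around the binding interchanges its two sides, so the matching of sides in the connected sum is immaterial.
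Thus $S$ is the Heegaard surface of the connected sum of these open books, whose page is $\Sigma_{0,3}$.

Finally, let all $|a_i|\geq2$.
If $S$ is vertical, apply Lemma~\ref{lem:vertical}.
Otherwise, Theorem~\ref{thm:BCZ} and Lemma~\ref{lem:orders} show that $Y$ is $\pm M(0;-2,3,7)$ or $\pm M(0;-2,4,5)$.
By Lemma~\ref{lem:char}, either $K$ is a trefoil, or $K=4_1$ and $m\in\{\pm1,\pm2\}$.
The bound then follows from Proposition~\ref{prop:sum} with $\ell=1$ and $r=2$, or from Proposition~\ref{prop:eight}.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:three} and \ref{thm:list}]
The ``only if'' part of Theorem~\ref{thm:three} follows from Lemma~\ref{lem:lower}.
If $t(K)\leq1$, the exterior of $K$ has a genus-$2$ Heegaard surface.
This is a Heegaard surface of $S^3_m(K)$ with $K^*$ as a core, so Proposition~\ref{prop:three} gives the converse.

Torus knots have tunnel number one.
So Lemma~\ref{lem:torus}, and Proposition~\ref{prop:sum} for $s=r+1$, determine the traces of $T_{r,s}$ with genus at most $3$.
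Discarding the one of genus at most $2$, given by \cite[Theorem~1.1]{Tak}, proves Theorem~\ref{thm:list}(1).

Now let $K$ be a nontrivial alternating knot that is not a torus knot, and suppose that $S^3_m(K)$ is some $M(0;a_1,a_2,a_3)$.
Such a manifold contains no separating incompressible torus.
This is clear for sums of lens spaces. In the remaining case any incompressible torus is isotopic to a horizontal one, and is therefore nonseparating.
An integral surgery on a composite knot is the union of two nontrivial knot exteriors along a torus.
So $K$ is prime, and hence hyperbolic by Menasco \cite{Men}.

Ichihara and Masai \cite[Corollary~1.2]{IM} proved that a hyperbolic alternating knot has no reducible surgery, and has a nontrivial Seifert fibered surgery only if it is a twist knot.
The Seifert slopes are $\pm1,\pm2,\pm3$ for $4_1$. For the other hyperbolic twist knots they are $1,2,3$, up to mirror image.
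So we may assume that $K=J_j$ with $j\neq0,1$, and that $m\in\{1,2,3\}$.
By \eqref{eq:twist}, the manifold $S^3_m(K)$ satisfies \eqref{eq:types}.
Lemma~\ref{lem:orders} then forces $j=-1$ and $m\in\{1,2\}$.

Conversely, the $\pm1$- and $\pm2$-traces of $4_1$ have genus at most $3$ by Proposition~\ref{prop:eight}, and at least $3$ by \cite[Theorem~1.1]{Tak}.
This proves Theorem~\ref{thm:list}(2) and completes the proof of Theorem~\ref{thm:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tunnel}]
(1) Put $h=t(K)+1$.
The knot $K^*$ is a core of a handlebody of a genus-$h$ splitting of $S^3_m(K)$, so it is isotopic into the Heegaard surface.
By Proposition~\ref{prop:book}, it lies on a page of an open book with page $\Sigma_{h,h+1}$.
Theorem~\ref{thm:construct} gives $g(X_m(K))\leq 3h+(h+1)=4t(K)+5$.

For all but finitely many $m$, the knot $K^*$ lies on the Heegaard surface of an open book realizing $\omega(S^3_m(K))$, as in the proof of Theorem~\ref{thm:formula}.
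This surface has genus $n=2p+b-1$, and after one stabilization $K^*$ is a core.
Hence $t(K)\leq n\leq 3p+b-1\leq g(X_m(K))-1$.

(2) Let $S$ be the Heegaard surface.
The two arcs of $K$ are parallel to embedded arcs $\sigma,\sigma'\subset S$ with common endpoints $z,w$.
Apply Proposition~\ref{prop:book} to $S^3$, removing from $S$ a small disk near $z$ that misses $\sigma\cup\sigma'$.
In the resulting page, $z$ is joined to the binding by an arc that otherwise misses $\sigma\cup\sigma'$.
By Lemma~\ref{lem:section}(2), $K$ is isotopic to a section.
By Lemma~\ref{lem:section}(1), $K^*$ is a binding component of an open book with page $\Sigma_{h,h+2}$.
Theorem~\ref{thm:construct} gives $g(X_m(K))\leq4h+2$.
Torus knots and two-bridge knots satisfy the hypothesis with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
The upper bound is Proposition~\ref{prop:sum}.
The lower bound follows from Lemma~\ref{lem:lower} and Proposition~\ref{prop:rank}.
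\end{proof}

\begin{remark}
By Theorem~\ref{thm:tunnel}(1), an open book realizing $\omega(S^3_m(K))$ has a Heegaard surface of genus at most $4t(K)+4$.
For hyperbolic $K$, one can therefore replace Theorem~\ref{thm:RS} by the effective version of Futer and Purcell \cite[Theorem~1.1]{FP}, whose proof relies on a minimax theorem announced by Pitts and Rubinstein.
It yields \eqref{eq:main} whenever the slope $m$ has length greater than $2\pi(8t(K)+7)$ on an embedded horospherical torus.
\end{remark}

\end{document}
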